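\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[satz]{Remark}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}
\title{Non-parametricity of regular Galois extensions with non-solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a non-solvable finite group. We prove that there is a number field $K_0$ such that, over every number field $K\supseteq K_0$, no regular Galois extension of $K(t)$ with group $G$ specializes to all Galois extensions of $K$ with group $G$. The result is unconditional and covers all non-abelian finite simple groups. We bound the number of branch points of a parametric extension from above, using Faltings' theorem and constellations of primes, and from below, by counting wildly ramified extensions of a local field.
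\end{abstract}

\section{Introduction}
Let $K$ be a number field and $G$ a non-trivial finite group. By a $G$-extension we always mean a Galois extension of \emph{fields} whose group is isomorphic to $G$. A $G$-extension $F|K(t)$ is \emph{regular} if $K$ is algebraically closed in $F$. Its \emph{specialization} $F_x|K$ at $x\in\PP^1(K)$ is the residue extension at a place above $x$.

By Hilbert's irreducibility theorem, one regular $G$-extension produces infinitely many $G$-extensions of $K$. For many non-solvable groups no other source of $G$-extensions is known. The Beckmann--Black problem \cite{Be94} asks whether all regular $G$-extensions together produce every $G$-extension of $K$. Here we ask whether a single one can do so.

\begin{defi}[Legrand]
A regular $G$-extension $F|K(t)$ is \emph{$G$-parametric} if each $G$-extension of $K$ equals $F_x$ for some $x\in\PP^1(K)$.
\end{defi}

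We say that $F$ \emph{misses} an extension of $K$ which is not among its specializations. We call $F$ \emph{split} if all its branch points are $K$-rational.

\section{Background on parametric extensions and statement of the Main Theorem}
Cyclic groups, and dihedral groups of order $2n$ with $n$ odd, have parametric extensions once $K$ contains enough roots of unity. They are expected to be the only such groups.

Legrand \cite{Le2} showed that a group which is regular over $K$ has \emph{some} non-parametric extension. K\"onig \cite{Ko} showed that almost all rational translates of a given extension are non-parametric. The closing section of \cite{Ko} turns to groups with no parametric extension at all, and points out that the method then available cannot reach simple groups. That method, due to K\"onig and Legrand \cite{KL}, applies Faltings' theorem to a proper quotient of $G$.

The first simple examples came from a study of tame decomposition groups.

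\begin{satz}[K\"onig--Legrand--Neftin {\cite[Section 7]{KLN}}]\label{kln}
Let $n\ge4$. Over any number field $K$, finitely many regular $A_n$-extensions never specialize to all $A_n$-extensions of $K$.
\end{satz}

The criterion behind this theorem needs $G$-extensions with non-cyclic decomposition groups at infinitely many suitable primes. For a general simple group these are not known to exist, however large the number field.

The geometric analogue of the problem has been treated for all groups. D\`ebes, K\"onig, Legrand and Neftin \cite{DKLN1} showed that, unless $G$ embeds in $\mathrm{PGL}_2(\mathbb C)$, the $G$-covers of the complex line are not all pullbacks of covers with boundedly many branch points; see also \cite{De,DKLN2}. The passage from such statements to number fields proposed in \cite{De} rests on an unproved Diophantine hypothesis.

We prove the following without any hypothesis.

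\begin{satz}[Main Theorem]\label{main}
Let $G$ be a finite group which is non-solvable, or which has a non-cyclic Sylow subgroup of odd order. Then there is a number field $K_0$ such that for every number field $K\supseteq K_0$ the following holds:

There are regular $G$-extensions of $K(t)$, and each of them misses infinitely many $G$-extensions of $K$. In particular, none of them is $G$-parametric.
\end{satz}

\begin{remark}\
\begin{itemize}
\item[a)] The field $K_0$ depends only on $G$. The regular extension is chosen after $K$, and its genus and branch points are arbitrary.
\item[b)] One could ask more of a parametric extension, namely that it also yield every extension whose group is a \emph{subgroup} of $G$. That property can be tested on cyclic extensions, which class field theory supplies in abundance. Its failure does not imply Theorem \ref{main}, where the missing fields must have the full group $G$.
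\end{itemize}
\end{remark}

The proof plays two estimates against each other. There are $G$-extensions with few ramified primes, and these force a parametric extension to have at most $R$ branch points, with $R$ depending only on $G$. On the other hand, suppose that $G\supseteq(\zz/p)^2$ for an odd prime $p$. We sort the $(\zz/p)^2$-extensions of a $p$-adic field with residue field $\ff_q$ into classes. An extension with at most $R$ branch points reaches $O(q^3)$ classes, whereas $M$ well-chosen extensions together reach at least $Mq^3/8$. The non-solvable groups without such a subgroup are treated through their inertia groups.

\section{Auxiliary results}
All number fields lie in a fixed algebraic closure $\overline{\qq}$. We write $\Gamma_k$ for the absolute Galois group of a field $k$.

\subsection{Local behaviour of specializations}
Let $F|K(t)$ be a regular $G$-extension, with an identification of its group with $G$. For a field $k\supseteq K$, an unramified point $x\in\PP^1(k)$ gives a homomorphism $\varphi_{F,x}:\Gamma_k\to G$, well defined up to conjugation. For $k=K$ its kernel has fixed field $F_x$. A specialization at a branch point has degree less than $|G|$. So if $F_x=F'_y$ is a $G$-extension, then $x$ and $y$ are unramified points and
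\[
\varphi_{F,x}=\alpha\circ\varphi_{F',y}\qquad\text{for some }\alpha\in\Aut(G).
\]

Over a local field, the conjugacy class of $\varphi_{F,x}$ is locally constant in $x$, by Krasner's lemma. We combine this with the following standard form of Hilbert's theorem (see \cite[Section 2.2]{KLN}).

\begin{lemma}\label{hit}
Given non-empty open sets $\Omega_v\subseteq\PP^1(K_v)$ for finitely many primes $v$, the points of $\PP^1(K)$ lying in all $\Omega_v$ yield infinitely many distinct $G$-extensions $F_x|K$.
\end{lemma}

For each branch point $\theta\in\PP^1(\overline\qq)$, let $g_\theta$ generate an inertia group at $\theta$, and let $e_\theta$ be its order. Let $w$ be a valuation of $\overline\qq$ extending the normalized valuation of a prime $\fp$ of $K$. For $x\ne\theta$ put
\[
(x,\theta)_w=w(x_0\theta_1-x_1\theta_0),
\]
where both pairs of homogeneous coordinates have minimal valuation $0$.

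\begin{prop}[Beckmann \cite{Be91}; see also {\cite[Section 2]{Le1}}]\label{inertia}
There is a finite set $S(F)$ of primes of $K$ such that the following holds for all $\fp\notin S(F)$, all $w$ above $\fp$ and all unramified points $x\in\PP^1(K)$.
\begin{itemize}
\item[a)] At most one branch point $\theta$ has $(x,\theta)_w>0$. Such a point is fixed by the decomposition group of $w$, and $\nu=(x,\theta)_w$ is an integer.
\item[b)] The image under $\varphi_{F,x}$ of an inertia group at $\fp$ is conjugate to $\langle g_\theta^{\nu}\rangle$ if such a point exists, and is trivial otherwise.
\end{itemize}
\end{prop}

\subsection{A finiteness criterion}
The next lemma is the argument of Darmon and Granville \cite{DG}.

\begin{lemma}\label{dg}
Let $\theta_1,\dots,\theta_s\in\PP^1(\overline\qq)$ be distinct, and let $n_1,\dots,n_s$ be positive integers with $\sum_j(1-1/n_j)>2$. Let $S$ be a finite set of primes of $K$. Then only finitely many $x\in\PP^1(K)$ satisfy $(x,\theta_j)_w\in n_j\zz$ for all $j$ and all $w$ not above $S$.
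\end{lemma}
\begin{proof}
A Fuchsian group of signature $(n_1,\dots,n_s)$ has a torsion-free normal subgroup of finite index. Hence, over some number field $K'\supseteq K$, there is a geometrically connected Galois cover $Y\to\PP^1$ with ramification index $n_j$ at $\theta_j$ and no other ramification. Its genus is at least $2$.

By Proposition \ref{inertia}, its specializations at the points $x$ in question are unramified outside a fixed finite set of primes of $K'$. By Hermite's theorem they lie in one number field $K''$. The set $Y(K'')$ is finite by Faltings' theorem.
\end{proof}

The inequality in the lemma holds whenever at least five of the $n_j$ exceed $1$.

\subsection{Specializations with few ramified primes}
For a non-zero ideal $\fa\subseteq\OO_K$, let $P_\fa$ be the set of all $a\in\fa$ such that $a\fa^{-1}$ is a non-zero prime ideal. We measure elements of $\fa$ by the maximum norm in a $\zz$-basis.

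\begin{satz}[Kai--Mimura--Munemasa--Seki--Yoshino {\cite[Theorem 1.4 and Section 10]{KMMSY}}]\label{constellation}
Let $A\subseteq P_\fa$ have positive relative upper density, and let $\Sigma\subset\fa$ be finite. Then there are $a\in\fa$ and an integer $b\ge1$ such that $a+b\Sigma$ consists of pairwise non-associate elements of $A$.
\end{satz}

Theorems of Green--Tao type were used to limit ramification in specializations by Bary-Soroker and Schlank \cite{BSS} and by Kim and K\"onig \cite{KK}. We need the following version.

\begin{lemma}\label{fewprimes}
Let $F|K(t)$ be a split regular $G$-extension with $r$ branch points. Let $\cP$ be a set of primes of $K$ of positive natural density, and let $\Omega\subseteq\PP^1(K_v)$ be non-empty and open, for some prime $v$.

Then there are a finite set $S$ of primes and infinitely many distinct $G$-extensions $F_y|K$, with $y\in\PP^1(K)\cap\Omega$, each of which is ramified at no more than $r$ primes outside $S$, all of them in $\cP$.
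\end{lemma}
\begin{proof}
Choose $y_\infty\in\PP^1(K)\cap\Omega$ such that $F_{y_\infty}$ has group $G$. By Chebotarev's theorem there is a finite set $V\ni v$ of primes whose decomposition groups in $F_{y_\infty}$ together meet every conjugacy class of $G$. A proper subgroup cannot meet every class. So each $y\in\PP^1(K)$ close enough to $y_\infty$ at all primes of $V$ lies in $\Omega$ and gives a $G$-extension.

Change the coordinate so that $y_\infty=\infty$ and the branch points $\alpha_1,\dots,\alpha_r$ lie in $\OO_K$. Note that $r\ge2$. Let $S$ contain $V$, the set $S(F)$, and the prime divisors of all $\alpha_i-\alpha_j$ with $i\ne j$.

Some ideal class contains a subset of $\cP$ of positive upper density. Let $\fa$ be an integral ideal in the inverse class. For a finite set $T\supseteq S$ of primes put
\[
A=\{a\in P_\fa\mid a\fa^{-1}\in\cP\setminus T\}.
\]
This set has positive relative upper density. Indeed, with $n=[K:\qq]$, the set $P_\fa$ has $O(X^n/\log X)$ elements of size at most $X$. Also, for some $c>0$, every principal ideal contained in $\fa$ and of norm at most $cX^n$ has a generator of size at most $X$.

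Let $N\in\fa$ be a positive integer which is highly divisible by the primes in $V$. Apply Theorem \ref{constellation} to $\Sigma=\{-N\alpha_1,\dots,-N\alpha_r\}$ and put $y=a/(bN)$. Then
\[
(y-\alpha_i)\OO_K=\fp_i\,\fa\,(bN)^{-1}
\]
with distinct primes $\fp_1,\dots,\fp_r\in\cP\setminus T$. In particular $y$ is close to $\infty$ at the primes of $V$.

At a prime outside $S$ the differences $\alpha_i-\alpha_j$ are units, and $(y-\alpha_i)/(y-\alpha_j)$ generates $\fp_i\fp_j^{-1}$. Hence $y-\alpha_i$ has valuation $1$ at $\fp_i$, and has positive valuation at no other prime outside $S$. By Proposition \ref{inertia}, the primes outside $S$ which ramify in $F_y$ are exactly $\fp_1,\dots,\fp_r$. Adding these to $T$ and repeating gives infinitely many distinct fields.
\end{proof}

\section{Proof of the Main Theorem}
\subsection{An upper bound for the number of branch points}
By an \emph{orbit} of $F|K(t)$ we mean a $\Gamma_K$-orbit of branch points.

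\begin{lemma}\label{orbits}
Let $F|K(t)$ be a regular $G$-extension, $S$ a finite set of primes, $\cP$ any set of primes, and $r,D$ positive integers. Assume one of the following.
\begin{itemize}
\item[a)] There is an orbit $\Theta$ with $|\Theta|\ge5$ such that no decomposition group above a prime of $\cP$ fixes a point of $\Theta$.
\item[b)] All orbits have length at most $D$, and $F$ has more than $Dr+4$ branch points.
\end{itemize}
Then only finitely many $G$-extensions $F_x$ are ramified at no more than $r$ primes outside $S$, all of them in $\cP$.
\end{lemma}
\begin{proof}
We may assume $S\supseteq S(F)$. Let $F_x$ be such an extension. If $\fp\notin S$ is unramified in $F_x$, Proposition \ref{inertia} gives
\begin{equation}\label{divis}
(x,\theta)_w\in e_\theta\zz
\end{equation}
for all branch points $\theta$ and all $w$ above $\fp$.

In case a), we have $(x,\theta)_w=0$ for $\theta\in\Theta$ and $w$ above $\cP\setminus S$. So \eqref{divis} holds for all $\theta\in\Theta$ and all $w$ not above $S$, and Lemma \ref{dg} applies.

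In case b), let $\fp\notin S$ ramify in $F_x$. The valuations above $\fp$ are conjugate and $x$ is rational. Hence the branch points with $(x,\theta)_w>0$ for some $w$ above $\fp$ lie in one orbit. After removing at most $r$ orbits, we are left with at least five branch points for which \eqref{divis} holds at all $w$ not above $S$. There are finitely many possible sets of five branch points, and Lemma \ref{dg} applies to each.
\end{proof}

\begin{prop}\label{upper}
Let $F_0|K(t)$ be a split regular $G$-extension with $r$ branch points. Then every regular $G$-extension $F|K(t)$ with more than $4r+4$ branch points misses infinitely many $G$-extensions which are specializations of $F_0$.
\end{prop}
\begin{proof}
Suppose that $F$ has an orbit $\Theta$ of length at least $5$. By Jordan's theorem, some element of $\Gamma_K$ has no fixed point on $\Theta$. By Chebotarev's theorem, condition a) of Lemma \ref{orbits} then holds for a set $\cP$ of positive density. If there is no such orbit, condition b) holds with $D=4$, and we let $\cP$ consist of all primes. In both cases $F$ misses all but finitely many of the fields which Lemma \ref{fewprimes} provides for $F_0$.
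\end{proof}

Primes at which certain branch points cannot be met also drive the criteria of \cite{Le1,Ko}. There a single such prime gives a local obstruction. Here \emph{all} ramified primes outside a fixed set are of this kind, and the obstruction is global.

\subsection{Counting wildly ramified local extensions}\label{wild}
In this subsection $p$ is an odd prime and $E\le G$ is a subgroup with a fixed isomorphism $E\cong\mu_p\times\mu_p$.

Let $k$ be a finite extension of $\qq_p(\mu_{p^2})$, with ring of integers $\OO$, uniformizer $\pi$, normalized valuation $v$ and residue field $\ff_q$. Since $v(p)\ge3$, we have $\OO/\pi^3=\ff_q[\pi]/(\pi^3)$. Put
\[
Q=k^\times/k^{\times p}(1+\pi^3\OO).
\]
For $a,b\in k^\times$, let $\kappa(a,b):\Gamma_k\to E\le G$ be the Kummer homomorphism given by the $p$-th roots of $a$ and $b$.

\begin{defi}
For a regular $G$-extension $F|k(t)$, let $W(F)\subseteq Q^2$ be the set of classes of those pairs $(a,b)$ for which $\alpha\circ\kappa(a,b)=\varphi_{F,x}$ for some $\alpha\in\Aut(G)$ and some unramified point $x\in\PP^1(k)$.
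\end{defi}

We first bound $W(F)$ uniformly in $k$. The next lemma is a crude multiplicative variant of the bounds of Serre and Oesterl\'e \cite{Oe} for reductions of $p$-adic varieties.

\begin{lemma}\label{plane}
For each $D$ there is a constant $C(D)$, independent of $k$, with the following property. If $0\ne P\in k[A,B]$ has degree at most $D$, then the zeros of $P$ in $(k^\times)^2$ lie in at most $C(D)q^3$ classes modulo $\big(\pi^\zz(1+\pi^3\OO)\big)^2$.
\end{lemma}
\begin{proof}
Write $P=\sum c_{ij}A^iB^j$. For a zero $(a,b)$, let $T$ be the set of all $(i,j)$ for which $v(c_{ij}a^ib^j)$ exceeds the least of these valuations by at most $3D$. Then $|T|\ge2$. The number of possible sets $T$ is bounded in terms of $D$, so we may fix $T$.

Suppose first that $T$ contains three non-collinear points. The valuations of the corresponding terms differ by integers in $[-3D,3D]$. This leaves at most $(6D+1)^2$ possibilities for $(v(a),v(b))$. Fix one, and rescale the variables by powers of $\pi$ so that $a$ and $b$ are units.

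The zeros in $\OO^2$ of a non-zero polynomial of degree at most $D$ lie in at most $Dq$ classes modulo $\pi$: make the polynomial primitive and reduce it. Apply this to $P(a_0+\pi^jA,b_0+\pi^jB)$ for $j=0,1,2$, where $(a_0,b_0)$ represents a class modulo $\pi^j$. We obtain at most $(Dq)^3$ classes modulo $\pi^3$.

Suppose now that $T$ lies on a line, with primitive direction $(d_1,d_2)$. Put $z=a^{d_1}b^{d_2}$. The sum of the terms belonging to $T$ is a monomial in $a,b$ times $P_T(z)$. Here $P_T\in k[Z]$ depends only on $P$ and $T$, has degree at most $D$, and has non-zero constant term. Let $\mu$ be the least valuation of a term of $P_T(z)$. Since $P(a,b)=0$, the definition of $T$ gives $v(P_T(z))>\mu+3D$.

Write $P_T=c\prod_i(Z-\rho_i)$ over $\overline k$. Gauss's lemma for $P_T(zZ)$ gives $\mu=v(c)+\sum_i\min(v(z),v(\rho_i))$. Therefore
\[
\sum_i\big(v(z-\rho_i)-\min(v(z),v(\rho_i))\big)>3D,
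\]
and so $v(z/\rho_i-1)>3$ for some $i$. Thus $z$ lies in one of at most $D$ cosets of $1+\pi^3\OO$. As $(d_1,d_2)$ is primitive, $z$ is one coordinate of a monomial automorphism of $(k^\times)^2$. This leaves at most $Dq^3$ classes.
\end{proof}

\begin{lemma}\label{fewclasses}
For each $R$ there is a constant $C(G,R)$, independent of $k$, such that $|W(F)|\le C(G,R)q^3$ for every regular $G$-extension $F|k(t)$ with at most $R$ branch points.
\end{lemma}
\begin{proof}
Here ``bounded'' means bounded in terms of $G$ and $R$. It suffices to treat one automorphism $\alpha$ at a time. After changing the identification of the Galois group with $G$, we may take $\alpha=1$.

Let $X$ be the smooth projective curve with function field $F$, and put $Y=X/E$. The genus of $Y$ is bounded. A fibre of $Y\to\PP^1$ is an effective $k$-rational divisor $H$ of degree $[G:E]$. By Kummer theory, $F=k(Y)(u_1^{1/p},u_2^{1/p})$, compatibly with $E\cong\mu_p^2$. The $u_i$ are non-constant because $F$ is regular.

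Write $\operatorname{div}(u_i)=B_i+pD_i$, where the coefficients of $B_i$ lie in $\{0,\dots,p-1\}$. Then $B_i$ is supported on the branch locus of $X\to Y$, so $\deg B_i$ and $|\deg D_i|$ are bounded. By Riemann--Roch there is a bounded $n$ such that $D_i+nH$ is linearly equivalent over $k$ to an effective divisor. After multiplying $u_i$ by a $p$-th power, its polar divisor is therefore at most $pnH$. Hence $P(u_1,u_2)=0$ for a non-zero polynomial $P$ of bounded degree.

If $\varphi_{F,x}=\kappa(a,b)$, there is a point $y\in Y(k)$ above $x$ at which the $E$-cover $X\to Y$ specializes to $\kappa(a,b)$. This remains true when $y$ is moved slightly in $Y(k)$, so we may assume that $y$ is not a zero or pole of either $u_i$. Then $(a,b)$ agrees with $(u_1(y),u_2(y))$ modulo $p$-th powers. Each class counted in Lemma \ref{plane} meets at most $p^2$ classes of $Q^2$, and the assertion follows.
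\end{proof}

We now exhibit many classes. Let $\Lambda\subset k$ be a set of $M\ge3$ roots of unity, different from $1$ and of order prime to $p$. Their reductions are distinct, so $q\ge5$.

\begin{lemma}\label{manyclasses}
The pairs $\big(y,(y-1)(y-\lambda)\big)$, with $\lambda\in\Lambda$ and $y\in\OO\setminus\{0,1,\lambda\}$, represent at least $Mq^3/8$ classes of $Q^2$.
\end{lemma}
\begin{proof}
Differentiation with respect to $\pi$ gives a homomorphism
\[
\big(\ff_q[\pi]/(\pi^3)\big)^\times\longrightarrow\ff_q[\pi]/(\pi^2),\qquad u\longmapsto u'/u,
\]
which kills $p$-th powers. So for a unit $u$ of $\OO$, the element $u'/u$ depends only on the class of $u$ in $Q$. Each $\lambda\in\Lambda$ reduces modulo $\pi^3$ to an element of $\ff_q$.

Consider $y\equiv y_0+y_1\pi+y_2\pi^2$ with $y_i\in\ff_q$, $y_0\notin\{0,1,\lambda\}$ and $y_1\ne0$. The class of our pair determines
\[
A=\frac{y'}{y}\qquad\text{and}\qquad B=\frac{y'}{y-1}+\frac{y'}{y-\lambda}
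\]
modulo $\pi^2$, and $A$ is a unit. Put $s_1=y/(y-1)$ and $s_2=y/(y-\lambda)$. Then
\[
B/A\equiv s_1+s_2\pmod{\pi^2},\qquad s_i'\equiv(s_i-s_i^2)A\pmod\pi .
\]
Hence $A$ and $B$ determine $s_1+s_2$ and $s_1^2+s_2^2$ modulo $\pi$. As $p$ is odd, they determine $(s_1,s_2)$ modulo $\pi$ up to order.

Each order determines $y_0$ and $\lambda$. The equation $y'=Ay$ then determines $y_1$ and $2y_2$. So each class comes from at most two tuples $(\lambda,y_0,y_1,y_2)$. The number of classes is at least $M(q-3)(q-1)q/2\ge Mq^3/8$.
\end{proof}

To realize these classes with the full group $G$, we use the patching method of Harbater, in the rigid form of Liu \cite{Liu}. Fix an embedding $\overline\qq\subset\overline\qq_p$. It gives every number field $K$ a prime $v$ above $p$.

\begin{lemma}\label{patch}
Let $\lambda\ne1$ be a root of unity of order prime to $p$. There are a number field $K_\lambda\supseteq\qq(\mu_{p^2},\lambda)$ and a split regular $G$-extension $F^\lambda|K_\lambda(t)$ such that, for all finite extensions $k$ of $(K_\lambda)_v$ and all $y\in\OO\setminus\{0,1,\lambda\}$,
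\[
\varphi_{F^\lambda,y}\ \text{ is conjugate to }\ \kappa\big(y,(y-1)(y-\lambda)\big).
\]
The number of branch points of $F^\lambda$ is bounded independently of $\lambda$.
\end{lemma}
\begin{proof}
We work over a finite extension of $\qq_p(\mu_{p^2},\lambda)$, which we enlarge when needed. Let $X_1\to\PP^1$ be the $E$-cover given by the $p$-th roots of $t$ and $(t-1)(t-\lambda)$. We may assume that its fibre over $c=1/p$ consists of rational points. Then $X_1$ is trivial over a disc $\Delta=\{|t-c|\le\rho\}$, where $\rho<1$ is a power of $|p|$. The disc $\Delta'=\{|t-c|\ge\rho\}\cup\{\infty\}$ contains the unit disc.

By Riemann's existence theorem there is a geometrically connected $G$-cover $X_2\to\PP^1$ with algebraic branch points, chosen independently of $\lambda$. We may assume that it is unramified at $\infty$, with a fibre of rational points there. It is then trivial near $\infty$. After an affine change of coordinate over $\qq$, it is trivial over $\Delta'$. The curve $X_2$ arises from $X_2|_\Delta$ by attaching $|G|$ discs, each along a connected annulus. So $X_2|_\Delta$ is geometrically connected.

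Over $\Delta\cap\Delta'$, both $X_2$ and the induced $G$-cover $\operatorname{Ind}_E^GX_1$ are trivial. Glue $X_2|_\Delta$ to $(\operatorname{Ind}_E^GX_1)|_{\Delta'}$ along this annulus. By rigid GAGA the result is an algebraic $G$-cover of $\PP^1$. It is geometrically connected, since each of its geometric components meets $X_2|_\Delta$. It has the required specializations on the unit disc.

Its branch points are those of $X_1$ and $X_2$, and so are algebraic. Over $\overline\qq_p$ it is therefore isomorphic to a $G$-cover defined over a number field $K_\lambda$. Enlarge $K_\lambda$ so that it contains $\mu_{p^2}$, $\lambda$ and the branch points, and so that the glued cover and this isomorphism are defined over $(K_\lambda)_v$.
\end{proof}

\subsection{Groups whose Sylow subgroups of odd order are cyclic}
Let $\overline G$ be a finite group and $\cC\subseteq\overline G$ a generating set which is closed under conjugation and under taking powers. For a cyclic subgroup $Z$ put
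\[
n(Z)=[Z:\langle Z\cap\cC\rangle].
\]
If $Z\le I$ are cyclic, then $Z\cap\langle I\cap\cC\rangle=\langle Z\cap\cC\rangle$, because the subgroup lattice of $I$ is distributive. Hence $n(Z)$ divides $n(I)$.

\begin{defi}
We call $\overline G$ \emph{obstructed} if, for some such $\cC$, there are cyclic subgroups $Z_1,Z_2,Z_3$ with $\sum_j1/n(Z_j)<1$ such that no cyclic subgroup of $\overline G$ contains conjugates of two of them.
\end{defi}

\begin{lemma}\label{obstructed}
If $G$ has an obstructed quotient, then the conclusion of Theorem \ref{main} holds for $G$.
\end{lemma}
\begin{proof}
Let $g\mapsto\overline g$ denote the map onto the quotient $\overline G$. The preimage of $\cC$ generates $G$. Apply Riemann's existence theorem to tuples of the form $(g_1,g_1^{-1},g_2,g_2^{-1},\dots)$. This gives, over some number field $K_0$, two split regular $G$-extensions $F'$ and $F''$ such that all inertia groups of $F'$ map into $\cC$, and every non-trivial cyclic subgroup of $G$ is an inertia group of $F''$.

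Let $K\supseteq K_0$, and suppose that a regular $G$-extension $F|K(t)$ misses only finitely many $G$-extensions.

For each branch point of $F''$ choose a separate prime outside $S(F)\cup S(F'')$. By Lemma \ref{hit}, there are infinitely many $G$-extensions $F''_y$ such that $y$ meets each branch point with multiplicity one at its prime. In these fields every non-trivial cyclic subgroup of $G$ is an inertia group at a prime outside $S(F)$. One of them is a specialization of $F$. By Proposition \ref{inertia}, every cyclic subgroup of $G$ is therefore conjugate to a subgroup of some $\langle g_\theta\rangle$, where $\theta$ is a branch point of $F$. This holds for any identification of the Galois group of $F$ with $G$.

Infinitely many $G$-extensions $F'_y$ are also specializations of $F$. Since $\Aut(G)$ is finite, we can choose the identification so that $\varphi_{F,x}=\varphi_{F',y}$ for infinitely many $x\in\PP^1(K)$ and suitable $y$.

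Choose branch points $\theta_j$ of $F$ such that $I_j=\langle\overline g_{\theta_j}\rangle$ contains a conjugate of $Z_j$. They are distinct by the condition on the $Z_j$. Let $x$ be as above, let $w$ lie outside $S(F)\cup S(F')$, and put $\nu=(x,\theta_j)_w$. Proposition \ref{inertia}, applied to $F$ and to $F'$, gives $\overline g_{\theta_j}^{\,\nu}\in\cC$. So $\nu$ is divisible by $n(I_j)$, and hence by $n(Z_j)$. By Lemma \ref{dg} there are only finitely many such $x$, a contradiction.
\end{proof}

\begin{lemma}\label{groups}
Let $G$ be non-solvable, with all Sylow subgroups of odd order cyclic. Then either $G$ has an obstructed quotient, or the quotient of $G$ by its solvable radical is $A_5$.
\end{lemma}
\begin{proof}
Let $N$ be the solvable radical and $S$ a minimal normal subgroup of $G/N$. It is a power of a non-abelian simple group, and the Sylow condition forces it to be simple. Let $\overline G$ be the image of $G$ in $\Aut(S)$.

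The non-abelian simple groups whose Sylow subgroups of odd order are cyclic can be read off from Aschbacher's classification of thin simple groups \cite{As}. They are $A_5$ and the groups in the following table.
\begin{center}
\begin{tabular}{l|l|c|l}
$S$ & orders of $Z_1,Z_2,Z_3$ & $d$ & lower bounds\\ \hline
$\mathrm{PSL}_2(\ell)$, $\ell\ge7$ prime & $\ell,\ (\ell-1)/2,\ (\ell+1)/2$ & $2$ & $2,3,7$\\
$\mathrm{SL}_2(q)$, $q=2^f\ge8$ & $2,\ q-1,\ q+1$ & $3$ & $2,3,7$\\
$\mathrm{Sz}(q)$, $q=2^{2f+1}\ge8$ & $q-1,\ q\pm\sqrt{2q}+1$ & $2$ & $5,7,13$\\
$J_1$ & $7,\ 11,\ 19$ & $2$ & $7,11,19$
\end{tabular}
\end{center}
In each row, $S$ has maximal cyclic subgroups $Z_1,Z_2,Z_3$ of the three distinct orders shown. No cyclic subgroup of $\overline G$ contains conjugates of two of them, since its intersection with $S$ would equal both.

If $\overline G=S$, take $\cC=\{g\mid g^d=1\}$. The numbers $n(Z_j)$, arranged in increasing order, are at least those in the last column. So $\overline G$ is obstructed.

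If $\overline G\ne S$, then $\overline G=S\rtimes\langle c\rangle$, where $c$ is an outer involution of $\mathrm{PGL}_2(\ell)$ or a field automorphism. Let $\cC$ consist of the conjugates of the powers of $c$. It generates a non-trivial normal subgroup, which contains $S$ and $c$ and so equals $\overline G$. Since $\cC\cap S=\{1\}$, we have $n(Z_j)=|Z_j|$. Again $\overline G$ is obstructed.

The group $S_5$ is obstructed as well. Let $\cC$ consist of $1$ and the transpositions. The cyclic subgroups of orders $4,5,6$ then have $n=4,5,3$.

It remains that $\overline G=A_5$ for every choice of $S$. As the Sylow $3$-subgroups are cyclic, there is then only one such $S$. Its centralizer in $G/N$ is trivial, and $G/N=A_5$.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Case 1: $G$ has a non-cyclic Sylow $p$-subgroup for some odd $p$.} Then $G$ has a subgroup $E\cong(\zz/p)^2$. Fix a split regular $G$-extension $F_0$ over some number field. Let $r$ be its number of branch points, and put $R=4r+4$. Choose a set $\Lambda$ of roots of unity as in Section \ref{wild}, of size $M>8C(G,R)$. Let $K_0$ contain the field of $F_0$ and all $K_\lambda$ with $\lambda\in\Lambda$.

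Let $K\supseteq K_0$, and let $F|K(t)$ be a regular $G$-extension. If $F$ has more than $R$ branch points, Proposition \ref{upper} applies.

Otherwise put $k=K_v$ and view $F$ over $k$. By Lemmas \ref{fewclasses} and \ref{manyclasses}, there are $\lambda\in\Lambda$ and $y\in\OO\setminus\{0,1,\lambda\}$ such that the class of $(a,b)=(y,(y-1)(y-\lambda))$ is not in $W(F)$. By Lemmas \ref{patch} and \ref{hit}, the specializations of $F^\lambda$ at points of $K$ near $y$ give infinitely many $G$-extensions. Each comes with a surjection $\Gamma_K\to G$ whose restriction to $\Gamma_k$ is conjugate to $\kappa(a,b)$. If one of them were a specialization of $F$, the class of $(a,b)$ would lie in $W(F)$. So $F$ misses all of them.

\emph{Case 2: $G$ is non-solvable and its Sylow subgroups of odd order are cyclic.} By Lemmas \ref{obstructed} and \ref{groups}, we may assume that $G$ modulo its solvable radical is $A_5$. Take $K_0$ large enough for $G$ to be regular over $K_0$.

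Suppose $G=A_5$. Every $A_5$-extension of $K$ is a specialization of a regular one, by Mestre \cite{Me}. If $F$ missed only finitely many, then finitely many regular extensions would yield all $A_5$-extensions. This contradicts Theorem \ref{kln}.

Otherwise $G$ has an abelian minimal normal subgroup $A$. We use Ikeda's theorem that a split finite embedding problem with abelian kernel over a number field has a proper solution \cite[Section 16.4]{FJ}.

Suppose $G/A\not\cong A_5$. We argue as in \cite{KL}. Let $L|K$ be a $G$-extension and $L_0=L^A$. The fibre product of $n$ copies of $G$ over $G/A$ is a split extension of $G$ by $A^{n-1}$. By Ikeda's theorem, $L_0$ lies in at least $n$ distinct $G$-extensions, and $n$ is arbitrary.

If one of these fields is $F_x$, then $L_0=(F^B)_x$ for a normal subgroup $B$ with $G/B\cong G/A$. The curve with function field $F^B$ then has an $L_0$-rational point above $x$. This curve has genus at least $2$, because a finite group acting faithfully on a curve of genus at most $1$ is solvable or $A_5$. By Faltings' theorem there are only finitely many such $x$.

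Finally suppose $G/A\cong A_5$. If the extension splits, every $A_5$-extension of $K$ lies in a $G$-extension. Since $A$ is the solvable radical of $G$, the only Galois subextension of a $G$-extension $F_x$ with group $A_5$ is $(F^A)_x$. We have seen that $F^A$ misses infinitely many $A_5$-extensions, so $F$ misses infinitely many $G$-extensions.

If $|A|$ is odd, then $A$ has prime order and is central, so the extension splits. If $|A|$ is even, then $A$ is an irreducible $\ff_2[A_5]$-module and has order $2$ or $16$. For order $16$ the extension splits, since both perfect groups of order $960$ are split extensions \cite{HP}. The only non-split case is thus $G=\mathrm{SL}_2(5)$. This group is obstructed: for $\cC=\{g\mid g^3=1\}$, its maximal cyclic subgroups of orders $4,6,10$ have $n=4,2,10$. Lemma \ref{obstructed} completes the proof.
\end{proof}

\section{A generalization: Several extensions, and rational translates}
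The two estimates can be applied to the same specializations. This allows us to treat several regular extensions at once.

\begin{satz}\label{several}
Let $G$ have a non-cyclic Sylow subgroup of odd order, and let $m,D$ be positive integers. There is a number field $K_0$ such that the following holds for every number field $K\supseteq K_0$.

Let $F_1,\dots,F_m$ be regular $G$-extensions of $K(t)$, and assume that the branch points of $F_2,\dots,F_m$ have degree at most $D$ over $K$. Then infinitely many $G$-extensions of $K$ are missed by all the $F_j$.
\end{satz}
\begin{proof}
We may assume $D\ge4$. Let $r$ bound the number of branch points of the extensions $F^\lambda$ of Lemma \ref{patch}, and put $R=Dr+4$. Choose $\Lambda$ of size $M>8mC(G,R)$, and let $K_0$ contain all $K_\lambda$ with $\lambda\in\Lambda$.

Over $k=K_v$, choose $\lambda$ and $y$ such that the class of $(y,(y-1)(y-\lambda))$ lies outside $W(F_j)$ for every $F_j$ with at most $R$ branch points. Let $\Omega$ be a neighbourhood of $y$ on which the local specialization of $F^\lambda$ is constant up to conjugation.

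If $F_1$ has an orbit of length greater than $D$, choose $\cP$ for this orbit as in the proof of Proposition \ref{upper}. Otherwise let $\cP$ consist of all primes. Apply Lemma \ref{fewprimes} to $F^\lambda$, $\cP$ and $\Omega$.

An $F_j$ with at most $R$ branch points misses all the resulting fields. Every other $F_j$ satisfies a) or b) of Lemma \ref{orbits}, and so misses all but finitely many of them.
\end{proof}

Proposition \ref{upper} also bears on the rational translates studied in \cite{Ko}. For split extensions it replaces ``almost all'' by ``all'' beyond an absolute degree, for every group and without enlarging the field.

\begin{kor}
Let $F|K(t)$ be a split regular $G$-extension of genus at least $2$. Let $t=g(s)$, where $g$ is a rational function over $K$ of degree $d\ge588$. Then $F(s)|K(s)$ misses infinitely many $G$-extensions which are specializations of $F|K(t)$.
\end{kor}
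\begin{proof}
If the translate has a smaller group, it yields no $G$-extension. If it is not regular, all its specializations contain one non-trivial extension of $K$, while $F$ has infinitely many linearly disjoint specializations with group $G$. So assume that it is a regular $G$-extension, with $r'$ branch points.

Let $F$ have $r$ branch points, and put $\chi=-2+\sum_\theta(1-1/e_\theta)>0$. The Riemann--Hurwitz formula for $F(s)|F$ gives $r'-2>d\chi$. We have $\chi\ge1/42$ for $r=3$, $\chi\ge1/6$ for $r=4$, and $\chi\ge r/2-2$ for $r\ge5$. In each case $588\chi\ge4r+2$. Hence $r'>4r+4$, and Proposition \ref{upper} applies.
\end{proof}

\section{Concluding remarks}
Theorem \ref{main} settles the existence of parametric extensions for all non-solvable groups over all sufficiently large number fields. It does not decide the question over a prescribed field such as $\qq$, and Theorem \ref{several} does not exclude arbitrary finite parametric sets.

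Both limitations are tied to the inverse Galois problem. As observed in \cite{KLN}, for many simple groups all known $G$-extensions of a given number field are specializations of finitely many regular extensions. To exclude finite parametric sets for such a group, one would have to prove the existence of further $G$-extensions over that same field.

\end{document}
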